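# A short proof that a two-zone piecewise linear system with an equilibrium on the switching line has at most two limit cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider planar piecewise linear systems with two zones separated by a straight line, where one of the two linear systems has an equilibrium on that line. We give a short, self-contained proof that the maximum number $N$ of crossing limit cycles is $2$. This contains the theorem $2\le N\le 3$ of Euzébio and Llibre. The proof compares one piece of one cycle with its own time reversal and applies Rolle's theorem twice. It does not distinguish foci, nodes and saddles, or real and virtual equilibria.

## 1. Introduction

Let $X^-$ and $X^+$ be affine vector fields on the plane, let $\Sigma=\{x=0\}$, and consider the system

$$
z'=X^-(z)\ \text{ for } x<0,\qquad z'=X^+(z)\ \text{ for } x>0,\qquad z=(x,y).
$$

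A *crossing periodic orbit* is a simple closed trajectory that meets $\Sigma$ in a finite nonempty set and passes from one side to the other at each of these points. We allow the passage to be tangential. Such an orbit is a *crossing limit cycle* if it is isolated among periodic orbits. As in [3, §2], cycles that slide along $\Sigma$ are not counted. The remark in Section 3 shows that every other limit cycle is a crossing one.

**Theorem.** *If $X^-$ or $X^+$ vanishes at a point of $\Sigma$, then the system has at most two crossing limit cycles. Some such system has exactly two. Thus $N=2$, and in particular $2\le N\le3$.*

### Previous results

Euzébio and Llibre [3] stated $2\le N\le 3$ in their 2014 preprint. The later journal version states $2\le N\le 4$. Llibre, Novaes and Teixeira [4] proved that $N=2$. Both papers reduce to normal forms and integrate them separately for each type of equilibrium.

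A more conceptual route is through convexity. Carmona, Fernández-Sánchez, García-Medina and Novaes [2] proved that the second derivative of the Poincaré half-map $P$ of an affine field has constant sign. Their proof rests on the integral characterization of $P$ developed in [1]. The half-map of a field with an equilibrium on $\Sigma$ is affine, and a strictly convex or concave graph meets a line at most twice.

The simplest earlier proof that I know is the version of this argument by Xu and Yu [5, §2 and Proposition 4.1]. It appears in a preprint whose main result is the bound three for all two-zone systems. It uses:

1. the Liénard canonical form;
2. a classification of the domain of $P$ by the spectrum and the position of the equilibrium, quoted from [1], which ensures in particular that the domain is an interval;
3. the implicit function theorem and two applications of Liouville's formula, to express $P'$ through an auxiliary quadratic polynomial $W$;
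4. a proof, in two cases, that $W>0$, followed by the computation of $P''$;
5. an energy identity, to find the sign of $P''$.

### What is new

The value $N=2$ is known. The contribution of this note is a proof that removes steps 1–4.

We never need to know which trajectories between two given cycles return to $\Sigma$, and we never differentiate a return map. Instead, let $x(t)$, $0\le t\le\tau$, be the abscissa along the longest-lasting excursion of three supposed cycles into $x>0$. Linearity alone shows that the function

$$
R(t)=e^{Tt}\,\frac{x(\tau-t)}{x(t)},\qquad T=\operatorname{div}X^+,
$$

takes the same value at the durations of the other two excursions. A one-line Wronskian identity, together with the energy identity, shows that $R$ is injective outside two easy degenerate cases. To my knowledge this argument is new. The lower bound comes from an example whose cycles are given by the roots of $m^2-5m+6$.

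No result from the references is used. Proposition 2 below is a form of the convexity property found in [2], and the energy identity is classical and is also used in [5]. Lemma 1 adapts the textbook argument that a ball thrown upward through air takes longer to fall than to rise. The Wronskian is used as in Sturm's comparison theorem.

## 2. An arc and its reversal

Fix real numbers $T,D,a$ and consider the equation

$$
x''-Tx'+Dx=a. \tag{1}
$$

An *arc* of *duration* $\tau>0$ is a solution with $x(0)=x(\tau)=0$ and $x>0$ on $(0,\tau)$. Its initial and final speeds are

$$
u=x'(0)\ge0,\qquad v=-x'(\tau)\ge 0 .
$$

Its *reversal* $\bar x(t)=x(\tau-t)$ is an arc of the equation

$$
\bar x''+T\bar x'+D\bar x=a. \tag{2}
$$

Multiplying (1) by $2x'$ and integrating gives the energy identity

$$
x'(q)^2-x'(p)^2=2T\int_p^q x'(t)^2\,dt\qquad\text{whenever } x(p)=x(q). \tag{3}
$$

**Lemma 1.** *If $T\neq0$ and $x$ is an arc, then $d=x-\bar x$ vanishes in $(0,\tau)$ only at $\tau/2$.*

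*Proof.* Exchanging $x$ and $\bar x$ if necessary, assume $T>0$. An arc is not constant on any interval. So (3) says that whenever $x$ returns to a level, it does so with strictly greater speed.

Let $p\in[0,\tau/2)$ be a zero of $d$, and put $q=\tau-p$. Then $x(p)=x(q)$, so $|x'(q)|>|x'(p)|$. If $x'(q)$ were positive, the minimum of $x$ on $[p,q]$ would be attained at an interior point $r$, with $0<x(r)<x(p)$ and $x'(r)=0$. This is impossible, because the level $x(r)$ was already visited before time $p$. Hence $x'(q)<0$, and

$$
d'(p)=x'(p)+x'(q)<0 .
$$

Two consecutive zeros cannot both have negative derivative, so $0$ is the only zero of $d$ in $[0,\tau/2)$. The lemma follows from $d(\tau-t)=-d(t)$. ∎

**Proposition 2.** *If $aT\ne0$, then three arcs of different durations cannot satisfy the same relation $v=ku+c$.*

*Proof.* Suppose they do. Let $x$ be the arc of greatest duration, with data $\tau,u,v$. Let $x_i$, $i=1,2$, be the other two, with data $\tau_i,u_i,v_i$. By (1) and (2), both functions

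$$
f(t)=x(t)-x_i(t),\qquad g(t)=e^{Tt}\bigl(x(\tau-t)-x_i(\tau_i-t)\bigr)
$$

solve $h''-Th'+Dh=0$. Both vanish at $0$, and

$$
g'(0)=v-v_i=k(u-u_i)=kf'(0).
$$

Hence $g=kf$. Evaluating at $t=\tau_i$ gives

$$
R(\tau_1)=R(\tau_2)=k,\qquad\text{where } R=e^{Tt}\,\bar x/x\ \text{ on }(0,\tau).
$$

Now $R'=e^{Tt}w/x^2$, where $w=x\bar x'-x'\bar x+Tx\bar x$. By Rolle's theorem, $w$ vanishes between $\tau_1$ and $\tau_2$. It also vanishes at $0$ and $\tau$, where $x=\bar x=0$. So $w'$ has two distinct zeros in $(0,\tau)$. But (1) and (2) give

$$
w'=x(\bar x''+T\bar x')-\bar x(x''-Tx')=a\,(x-\bar x),
$$

which has only one zero there by Lemma 1. ∎

## 3. The upper bound

Choose coordinates so that $X^-$ vanishes at the origin and is therefore linear. We may assume that a crossing periodic orbit exists.

**The left half-plane.** On $\Sigma$, the first component of $X^-$ is $\gamma y$. Here $\gamma\ne0$, since otherwise $\Sigma$ would be invariant under $X^-$. Replacing $y$ by $-y$ if necessary, assume $\gamma>0$. Trajectories then enter $x<0$ only below the origin and leave it only above the origin. The crossings of a simple closed curve with a line alternate in direction along the line. Hence a crossing periodic orbit makes exactly one excursion into each half-plane.

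By linearity, the excursions into $x<0$ are the positive multiples of any one of them. So there is a constant $k>0$ such that $X^-$ carries $(0,-k\eta)$ to $(0,\eta)$ for every $\eta>0$. Crossing periodic orbits therefore correspond exactly to

$$
\text{excursions of } X^+ \text{ into } x>0 \text{ from } (0,\eta) \text{ to } (0,-k\eta),\qquad \eta>0. \tag{4}
$$

**The right half-plane.** Write $X^+(z)=Az+b$, $T=\operatorname{tr}A$ and $D=\det A$. By the Cayley–Hamilton theorem, every trajectory of $X^+$ satisfies $z''-Tz'+Dz=Ab-Tb$. So the abscissa of an excursion is an arc of (1), with $a$ the first component of $Ab-Tb$.

Write the first component of $X^+$ on $\Sigma$ as $\alpha y+\beta$. An excursion (4) has

$$
u=\alpha\eta+\beta,\qquad v=\alpha k\eta-\beta,\qquad\text{hence}\qquad v=ku-(k+1)\beta. \tag{5}
$$

Here $\alpha\neq0$. Otherwise $u,v\ge0$ would force $\beta=0$, and $\Sigma$ would be invariant under $X^+$.

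**Counting.** Suppose two different excursions (4) have the same duration. Then all their convex combinations are again excursions (4), so neither periodic orbit is isolated. Thus *different crossing limit cycles give arcs of different durations*.

If $aT\ne0$, then (5) and Proposition 2 show that there are at most two crossing limit cycles.

If $a=0$, all solutions of (1) that vanish at $0$ are proportional. So all arcs have the same duration, and there is at most one crossing limit cycle.

If $T=0$, then (3) gives $u=v$ for every arc. Suppose there are two crossing periodic orbits. Then (5) forces $k=1$ and $\beta=0$, so their right excursions are transversal to $\Sigma$ at both ends. Nearby trajectories of $X^+$ therefore also return to $\Sigma$, and they satisfy (4) because $u=v$. Neither orbit is isolated, so again there is at most one crossing limit cycle. ∎

**Remark.** A periodic orbit that meets $\Sigma$ in at most finitely many points and is not a crossing orbit is never a limit cycle. Such an orbit either misses $\Sigma$ or touches it somewhere without crossing. It cannot touch from the left, since left excursions are transversal at both ends. If it touches from the right, one arc ends with speed zero and the next starts with speed zero. Then (3) gives $T\le0\le T$, so $T=0$ and $u=v=0$ for both arcs. Since $\alpha\ne0$ as above, each of these excursions starts and ends at the same point. In every case the orbit is a periodic orbit of a single affine field. It therefore surrounds a center and is not isolated.

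## 4. An example with exactly two limit cycles

Put $\mu=(\ln 6)/\pi$ and take

$$
X^-(x,y)=(y-\mu x,\ -x-\mu y),\qquad X^+(x,y)=(y+2,\ -2x+3y-8).
$$

The field $X^-$ has a focus at the origin. Its trajectory $-6\eta e^{-\mu t}(\sin t,\cos t)$, $0\le t\le\pi$, runs through $x<0$ from $(0,-6\eta)$ to $(0,\eta)$. So $k=6$.

For $X^+$, equation (1) reads $x''-3x'+2x=-14$. The solutions that vanish at $0$ are $7(e^t-1)(1-\rho e^t)$ with $\rho\in\mathbb R$. Hence the arcs are exactly

$$
x(t)=7(e^t-1)\Bigl(1-\frac{e^t}{m}\Bigr),\qquad m>1,\quad \tau=\ln m .
$$

Since $y=x'-2$, the corresponding excursion runs from $(0,\,5-7/m)$ to $(0,\,5-7m)$. The closing condition in (4) becomes

$$
5-7m=-6\Bigl(5-\frac7m\Bigr),\qquad\text{that is,}\qquad m^2-5m+6=0 .
$$

The roots $m=2$ and $m=3$ give $\eta=3/2$ and $\eta=8/3$, both positive. So there are exactly two crossing periodic orbits. One passes through $(0,3/2)$ and $(0,-9)$, and the other through $(0,8/3)$ and $(0,-16)$. Both surround the unique sliding segment $\{0\}\times(-2,0)$.

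At these four points both fields are transversal to $\Sigma$ and point to the same side. Any periodic orbit close to one of the two is therefore also a crossing orbit. Hence both are isolated, which completes the proof of the Theorem. ∎

## References

[1] V. Carmona and F. Fernández-Sánchez, *Integral characterization for Poincaré half-maps in planar linear systems*, J. Differential Equations 305 (2021), 319–346; arXiv:1910.13431.

[2] V. Carmona, F. Fernández-Sánchez, E. García-Medina and D. D. Novaes, *Properties of Poincaré half-maps for planar linear systems and some direct applications to periodic orbits of piecewise systems*, Electron. J. Qual. Theory Differ. Equ. 2023, No. 22, 1–18; arXiv:2109.12673.

[3] R. D. Euzébio and J. Llibre, *On the number of limit cycles in discontinuous piecewise linear differential systems with two pieces separated by a straight line*, arXiv:1409.4602 (2014); journal version in J. Math. Anal. Appl. 424 (2015), 475–486.

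[4] J. Llibre, D. D. Novaes and M. A. Teixeira, *Maximum number of limit cycles for certain piecewise linear dynamical systems*, Nonlinear Dynam. 82 (2015), 1159–1175.

[5] Z. Xu and J. Yu, *A sharp bound of crossing limit cycle for planar piecewise linear systems with a straight switching line*, arXiv:2610.39490 (2026).
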